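\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cb}{\mathcal{B}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Simple $(2,3)$-Approximation for\\ Metric Capacitated Covering Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metric Capacitated Covering (MCC) asks for the fewest balls, out of a given
family in a metric space, that can serve a given set of points when each ball
serves at most $U$ of the points inside it. Bandyapadhyay [ESA 2020] proved that
a constant approximation is possible if the chosen balls may be expanded by a
factor of $4.24$, and that a factor of $5$ suffices when the capacities are
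allowed to grow with the radii. We give a short proof of a stronger statement:
in both settings, a polynomial-time algorithm uses at most twice the optimal
number of balls and expands them by a factor of $3$. The analysis consists of two
elementary lemmas about one linear program. The factor $3$ matches the known
hardness bound, and the factor $2$ matches the integrality gap of the natural
relaxation.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in a metric space with metric $d$, and let
$\cb=\{B_1,\dots,B_m\}$ be a family of balls in that space, where $B_i$ has
center $c_i$, radius $r_i$ and a positive integer capacity $U_i$. The centers may
or may not belong to $P$. A \emph{cover} is a subfamily of $\cb$ together with an
assignment of every point of $P$ to a ball of the subfamily that contains it,
such that no $B_i$ receives more than $U_i$ points. Each ball can be chosen only
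once, and we seek a cover with the fewest balls. When all capacities are equal,
this is the \emph{Metric Capacitated Covering} (MCC) problem. When we require
only that $r_i>r_k$ implies $U_i\ge U_k$, it is the \emph{Metric Monotonic
Capacitated Covering} (MMCC) problem.

Wolsey's greedy algorithm \cite{Wolsey} approximates both problems within
$O(\log n)$. Both also contain set cover, so constant factors are out of reach
unless the requirements are relaxed. An $(\alpha,\beta)$-\emph{approximation} is
a polynomial-time algorithm that respects the capacities, may assign a point $p$
to $B_i$ whenever $d(c_i,p)\le\beta r_i$, and uses at most $\alpha\cdot\OPT$
balls. Here $\OPT$ is the size of a smallest cover by the \emph{unexpanded}
balls. For $\beta<3$, the hardness of set cover \cite{Feige} still rules out
$\alpha=o(\log n)$ under standard assumptions \cite{BBIV}.

Bandyapadhyay, Bhowmick, Inamdar and Varadarajan \cite{BBIV} achieved a constant
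$\alpha$ with $\beta=6.47$ for MCC and with $\beta=9$ for MMCC. Bandyapadhyay
\cite{Ban} lowered these expansion factors to $4.24$ and $5$, with
$\alpha=6000$, and asked how far the remaining gap to $3$ can be narrowed.

\subsection{Our Results and Techniques}

We obtain the two theorems of \cite{Ban}, with better constants, from a single
argument.
\begin{itemize}
\item MMCC has a $(2,3)$-approximation (Theorem~\ref{thm:mmcc}). This implies
the $(O(1),5)$-approximation of \cite{Ban}.
\item The same algorithm is a $(2,3)$-approximation for MCC
(Theorem~\ref{thm:mcc}). This implies the $(O(1),4.24)$-approximation of
\cite{Ban}, and closes the gap in the expansion factor.
\end{itemize}

The algorithm keeps a set $H$ of open balls, which are free of charge and
expanded by $3$, and solves the natural LP for the remaining balls. Suppose that
the remaining balls through some point have total fractional value at least $1$.
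Then the largest of them, once opened, can take over one unit of that value, so
the LP optimum drops by $1$. This happens at most $\OPT$ times. When there is no
such point, every point is partly served by $H$, and a dimension count shows
that a vertex of the LP uses at most $|H|$ further balls. We select all of these
as well.

Both steps have precedents. Merging the balls through a common point into the
largest one is the preprocessing step of \cite{BBIV}. We split the balls so that
exactly one unit is merged; a similar aggregation of one unit appears for
capacitated $k$-center in \cite{An}. The dimension count comes from work on
vertex cover with hard capacities. Cheung, Goemans and Wong \cite{CGW} rescale
small variables together with their assignments, let a large variable absorb the
change, and bound the number of fractional variables at an extreme point. Kao
\cite{Kao} and Wong \cite{Wong} use such counts within iterative rounding. These
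works rely on each element lying in few sets, which forces one of those sets to
have a large value. A point, however, may lie in any number of balls. Our
contribution is to observe that repeated merging, with the LP solved again after
each merge, supplies exactly the hypothesis that the count needs.

\subsection{Related Work}

MCC and MMCC are instances of set cover with hard capacities
\cite{Wolsey,CN}. If each element lies in at most $f\ge2$ sets, that problem has
an $f$-approximation \cite{Kao,Wong}, the outcome of a line of work begun by
Chuzhoy and Naor \cite{CN}. Bandyapadhyay and Basu Roy \cite{BB} studied covering
with both lower and upper bounds on the load of a ball, and refined the analysis
of \cite{BBIV} to a $(15,6.47)$-approximation for MCC. In Euclidean space of
fixed dimension, expansion by $1+\epsilon$ already permits a constant
approximation \cite{BBIV}.

\subsection{Paper Outline}

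Section~\ref{sec:prelim} sets up the LP. Section~\ref{sec:old} recalls the
earlier algorithms for comparison only. Section~\ref{sec:algo} contains the
algorithm for MMCC and its entire analysis. Section~\ref{sec:uniform} treats
uniform capacities and the integrality gap, and Section~\ref{sec:conclusion}
lists open questions.

\section{Preliminaries}\label{sec:prelim}

Write $P=\{p_1,\dots,p_n\}$. We assume that a cover exists, and we discard all
balls that contain no point of $P$. By monotonicity, sorting by radius and
breaking ties by capacity numbers the balls so that
\[
r_1\ge r_2\ge\dots\ge r_m \qquad\text{and}\qquad U_1\ge U_2\ge\dots\ge U_m .
\]

For a set $H\subseteq\{1,\dots,m\}$ of indices of \emph{open} balls, consider
the following program $\LP(H)$. It has a variable $x_{ij}$, the \emph{flow} from
$B_i$ to $p_j$, for all $i$ and $j$, and a variable $y_i$ for each $i\notin H$.
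\begin{align}
\text{minimize}\quad & \textstyle\sum_{i\notin H} y_i \notag\\
\text{subject to}\quad
 & \textstyle\sum_i x_{ij}=1 && \text{for all } j, \label{c:demand}\\
 & \textstyle\sum_j x_{ij}\le U_i && \text{for } i\in H, \label{c:capH}\\
 & x_{ij}=0 && \text{for } i\in H \text{ and } d(c_i,p_j)>3r_i, \label{c:distH}\\
 & \textstyle\sum_j x_{ij}\le U_i\,y_i && \text{for } i\notin H, \label{c:cap}\\
 & x_{ij}\le y_i && \text{for } i\notin H \text{ and all } j, \label{c:open}\\
 & x_{ij}=0 && \text{for } i\notin H \text{ and } d(c_i,p_j)>r_i, \label{c:dist}\\
 & x\ge 0,\quad 0\le y\le 1. \label{c:box}
\end{align}
The feasible region is bounded. When it is nonempty, $\val(H)\ge0$ denotes the
optimal value. The program $\LP(\emptyset)$ is the natural relaxation used in
\cite{BBIV,Ban}. Every cover gives a feasible solution of it, so
$\val(\emptyset)\le\OPT$.

Given a feasible solution $(x,y)$ of $\LP(H)$, we call a point $p\in P$
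\emph{saturated} if
\[
\sum_{i\notin H:\ p\in B_i} y_i\ \ge\ 1 .
\]

We use two textbook facts \cite{Schrijver}, and no other outside results. First,
a feasible rational LP with a bounded feasible region has an optimal vertex, and
one can be computed in polynomial time. Second, a network with integer
capacities has an integral maximum flow, which can also be computed in
polynomial time.

\section{Overview of the Algorithms of \cite{BBIV} and \cite{Ban}}\label{sec:old}

The algorithm of \cite{BBIV} rounds one solution of $\LP(\emptyset)$ in three
stages. The first merges balls through common points, at the price of a factor
$3$ in the radii, until every point gets most of its flow from fully open balls.
The second goes through the other balls greedily, and either opens each one or
attaches it to the cluster of an open ball. The number of balls opened here is
bounded by tracking credits that accumulate at the open balls. The third stage
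replaces every cluster by one ball, which costs a second expansion.

The algorithm of \cite{Ban} saves one expansion by dropping the first stage. To
do so, it divides the points between two auxiliary LPs with scaled capacities.
It rounds one of them by adapting the second and third stages, rounds the other
separately, and combines the results.

We make the opposite choice: we keep a form of the first stage and drop the
other two. No clusters are formed, so there is no second expansion.

\section{The Algorithm for MMCC}\label{sec:algo}

Start with $H=\emptyset$.
\begin{enumerate}
\item Compute an optimal vertex $(x,y)$ of $\LP(H)$.
\item If some point $p$ is saturated, add to $H$ the smallest index $t\notin H$
with $p\in B_t$, and return to Step~1.
\item Otherwise, let $L=\{i\notin H: y_i>0\}$ and select the balls with indices
in $H\cup L$.
\end{enumerate}

\subsection{Analysis}

The first lemma pays for the balls in $H$.

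\begin{lemma}\label{lem:merge}
Let $(x,y)$ be an optimal solution of $\LP(H)$ with a saturated point $p$, and
let $t\notin H$ be the smallest index with $p\in B_t$. Then $\LP(H\cup\{t\})$ is
feasible and $\val(H\cup\{t\})\le\val(H)-1$.
\end{lemma}

\begin{proof}
Let $T=\{i\notin H: p\in B_i\}$, so that $r_i\le r_t$ and $U_i\le U_t$ for all
$i\in T$. Since $y_t\le1\le\sum_{i\in T}y_i$, we can choose numbers
$\lambda_i\in[0,1]$ for $i\in T$ with
\[
\lambda_t=1 \qquad\text{and}\qquad \sum_{i\in T}\lambda_i y_i=1 .
\]
We hand a $\lambda_i$ fraction of the flow of each $B_i$ to $B_t$. That is, we
delete the variable $y_t$ and set, for all $j$,
\[
x'_{tj}=\sum_{i\in T}\lambda_i x_{ij},\qquad\text{and}\qquad
x'_{ij}=(1-\lambda_i)x_{ij},\quad y'_i=(1-\lambda_i)y_i
\quad\text{for } i\in T\setminus\{t\}.
\]
All other variables keep their values. The objective decreases by
$\sum_{i\in T}\lambda_iy_i=1$, so it remains to check that $(x',y')$ is feasible
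for $\LP(H\cup\{t\})$.

Every point receives the same total flow as before, and $x'\ge0$. For
$i\in T\setminus\{t\}$, all variables of $B_i$ are multiplied by one factor in
$[0,1]$, which preserves \eqref{c:cap}--\eqref{c:box}. The newly opened ball
$B_t$ satisfies \eqref{c:capH}, because
\[
\sum_j x'_{tj}\ \le\ \sum_{i\in T}\lambda_iU_iy_i\ \le\ U_t\sum_{i\in T}\lambda_iy_i\ =\ U_t .
\]
It also satisfies \eqref{c:distH}: if $x'_{tj}>0$, then $p_j\in B_i$ for some
$i\in T$ by \eqref{c:dist}, and so
\[
d(c_t,p_j)\ \le\ d(c_t,p)+d(p,c_i)+d(c_i,p_j)\ \le\ r_t+2r_i\ \le\ 3r_t . \qedhere
\]
\end{proof}

The second lemma pays for the balls in $L$.

\begin{lemma}\label{lem:vertex}
Let $(x,y)$ be a vertex of $\LP(H)$ with no saturated point, and let
$L=\{i\notin H: y_i>0\}$. Then $|L|\le|H|$.
\end{lemma}

\begin{proof}
Every ball contains a point of $P$, and that point is not saturated. Hence
$y_i<1$ for all $i\in L$. Moreover, by \eqref{c:open} and \eqref{c:dist}, each
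point $p_j$ receives less than one unit of flow from the balls outside $H$. By
\eqref{c:demand}, we can therefore fix an index $h(j)\in H$ with $x_{h(j)j}>0$.

Suppose that $|L|>|H|$. The homogeneous linear system
\begin{equation}\label{eq:system}
\sum_{j:\ h(j)=k}\ \sum_{i\in L}\theta_i\,x_{ij}=0 \qquad (k\in H)
\end{equation}
has $|H|$ equations in the $|L|$ unknowns $\theta_i$, so it has a nonzero
solution $\theta$. For a real number $\epsilon$, we rescale each ball of $L$ and
let $B_{h(j)}$ make up the difference at $p_j$. That is, for all $i\in L$ and all
$j$ we set
\[
y^\epsilon_i=(1+\epsilon\theta_i)\,y_i,\qquad
x^\epsilon_{ij}=(1+\epsilon\theta_i)\,x_{ij},\qquad
x^\epsilon_{h(j)j}=x_{h(j)j}-\epsilon\sum_{i\in L}\theta_i\,x_{ij}.
\]
All other variables keep their values.

Constraint \eqref{c:demand} holds by construction. By \eqref{eq:system}, the
total flow out of each open ball is unchanged, so \eqref{c:capH} holds. Only
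positive variables change, so \eqref{c:distH} and \eqref{c:dist} hold. If
$|\epsilon|$ is small, these variables stay positive and each $y^\epsilon_i$ with
$i\in L$ stays below $1$, which gives \eqref{c:box}. Finally, \eqref{c:cap} and
\eqref{c:open} hold because all variables of a ball in $L$ are multiplied by the
same positive factor.

Thus, for small $\epsilon>0$, the vertex $(x,y)$ is the midpoint of the feasible
solutions $(x^\epsilon,y^\epsilon)$ and $(x^{-\epsilon},y^{-\epsilon})$. They are
distinct, since $\theta\ne0$ and $y_i>0$ for all $i\in L$. This is a
contradiction.
\end{proof}

\begin{theorem}\label{thm:mmcc}
MMCC has a $(2,3)$-approximation. The number of balls it selects is at most
$2\,\val(\emptyset)$.
\end{theorem}

\begin{proof}
Each execution of Step~2 that finds a saturated point adds a new index to $H$,
so at most $m+1$ LPs are solved. By Lemma~\ref{lem:merge} and induction, all of
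them are feasible, and $0\le\val(H)\le\val(\emptyset)-|H|$ throughout. At Step~3,
Lemma~\ref{lem:vertex} therefore gives
\[
|H\cup L|\ \le\ 2|H|\ \le\ 2\,\val(\emptyset)\ \le\ 2\,\OPT .
\]

It remains to assign the points. Build a network with an arc of capacity $U_i$
from a source to each selected ball $B_i$, a unit arc from $B_i$ to each $p_j$
with $d(c_i,p_j)\le3r_i$, and a unit arc from each point to a sink. In the final
solution $(x,y)$, the unselected balls send no flow, by \eqref{c:open}. The other
constraints then show that $x$ defines a flow of value $n$ in this network. An
integral maximum flow thus assigns every point to a selected ball $B_i$ whose
center is within distance $3r_i$, with at most $U_i$ points going to $B_i$.
\end{proof}

\section{Uniform Capacitated Case}\label{sec:uniform}

Equal capacities are monotonic, so Theorem~\ref{thm:mmcc} applies to them
without change.

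\begin{theorem}\label{thm:mcc}
MCC has a $(2,3)$-approximation.
\end{theorem}

Already in this case, a standard example shows that the factor $2$ cannot be
improved by comparing with the natural LP.

\begin{observation}
For every $U\ge1$, there is an MCC instance with $\val(\emptyset)\le1+1/U$ that
needs two balls however much they are expanded.
\end{observation}

\begin{proof}
Take $U+1$ points at pairwise distance $1$, and two balls of radius $1$ and
capacity $U$ centered at two of them. One ball has too little capacity to serve
all the points. On the other hand, setting every $x_{ij}=1/2$ and
$y_1=y_2=(U+1)/(2U)$ gives a feasible solution of $\LP(\emptyset)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For both MCC and MMCC, expansion by $3$ is enough for a constant approximation,
and by the hardness bound in \cite{BBIV} no smaller factor is. We do not know
whether a stronger relaxation can bring the ratio below $2$ at this expansion.
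The question from \cite{Ban} about arbitrary capacities is also not settled
here. Lemma~\ref{lem:vertex} uses neither the triangle inequality nor
monotonicity, so only Lemma~\ref{lem:merge} would need a substitute in that
setting.

\begin{thebibliography}{10}

\bibitem{An}
Hyung-Chan An, Aditya Bhaskara, Chandra Chekuri, Shalmoli Gupta, Vivek Madan,
and Ola Svensson.
\newblock Centrality of trees for capacitated $k$-center.
\newblock {\em Math. Program.}, 154(1--2):29--53, 2015.

\bibitem{Ban}
Sayan Bandyapadhyay.
\newblock Improved bounds for metric capacitated covering problems.
\newblock In {\em ESA}, article 9, 2020. arXiv:2006.12454.

\bibitem{BB}
Sayan Bandyapadhyay and Aniket Basu Roy.
\newblock Approximate covering with lower and upper bounds via LP rounding.
\newblock arXiv:2007.11476, 2020.

\bibitem{BBIV}
Sayan Bandyapadhyay, Santanu Bhowmick, Tanmay Inamdar, and Kasturi Varadarajan.
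\newblock Capacitated covering problems in geometric spaces.
\newblock {\em Discrete Comput. Geom.}, 63(4):768--798, 2020.

\bibitem{CGW}
Wang Chi Cheung, Michel X. Goemans, and Sam Chiu-wai Wong.
\newblock Improved algorithms for vertex cover with hard capacities on
multigraphs and hypergraphs.
\newblock In {\em SODA}, pages 1714--1726, 2014.

\bibitem{CN}
Julia Chuzhoy and Joseph Naor.
\newblock Covering problems with hard capacities.
\newblock {\em SIAM J. Comput.}, 36(2):498--515, 2006.

\bibitem{Feige}
Uriel Feige.
\newblock A threshold of $\ln n$ for approximating set cover.
\newblock {\em J. ACM}, 45(4):634--652, 1998.

\bibitem{Kao}
Mong-Jen Kao.
\newblock Iterative partial rounding for vertex cover with hard capacities.
\newblock In {\em SODA}, pages 2638--2653, 2017.

\bibitem{Schrijver}
Alexander Schrijver.
\newblock {\em Combinatorial Optimization: Polyhedra and Efficiency}.
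\newblock Springer, 2003.

\bibitem{Wolsey}
Laurence A. Wolsey.
\newblock An analysis of the greedy algorithm for the submodular set covering
problem.
\newblock {\em Combinatorica}, 2(4):385--393, 1982.

\bibitem{Wong}
Sam Chiu-wai Wong.
\newblock Tight algorithms for vertex cover with hard capacities on multigraphs
and hypergraphs.
\newblock In {\em SODA}, pages 2626--2637, 2017.

\end{thebibliography}

\end{document}
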